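\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\case}[1]{\smallskip\par\noindent\textit{#1}:}
\newcommand{\sym}[1]{\mathsf{#1}}
\newcommand{\type}{\;\mathsf{type}}
\newcommand{\by}{\;\mathsf{by}\;}
\newcommand{\asm}{\mathsf{asm}}
\newcommand{\er}[1]{\lfloor #1\rfloor}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\asset}[1]{\{\!|#1|\!\}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\bd}{\mathfrak{b}}
\newcommand{\jd}{\mathfrak{j}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Pad}{\textnormal{\textsc{Pad}}}

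\begin{document}
\title{Which type theories can be presented without contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which dependent type theories, in the general sense of Haselwarter and Bauer, have a sound and complete context-free presentation over the same signature. A raw type theory has one if, and only if, it satisfies strengthening for types that contain no terms and no equational arguments. If conversions may be applied to types as well as to terms, then every raw type theory has one. The earlier translation into context-free form treats only standard theories.

For a finitary theory the presentation is built rule by rule, with one additional rule that is the same for all theories, and it is standard when the theory is. We show that the additional rule cannot be omitted. We also correct both directions of the original correspondence, which overlook that instantiating a metavariable may discard assumptions.
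\end{abstract}

\maketitle

\section{Introduction}

We determine which dependent type theories can be presented without typing contexts. Our setting is that of Haselwarter and Bauer~\cite{HB}, who define a general class of type theories in two styles. A \emph{tt-theory} derives judgements in contexts, as usual. A \emph{cf-theory}, or context-free theory, annotates each variable with its type, and attaches to equations and conversions the sets of assumptions that justify them. The second style suits an LCF-style proof checker and underlies the Andromeda~2 proof assistant. One therefore wants to know when a given tt-theory can be traded for a cf-theory that derives the same judgements.

Theories come in three grades. The rules of a \emph{raw} theory need only be well scoped. Those of a \emph{finitary} theory are well typed, each over the preceding ones. In a \emph{standard} theory, moreover, each symbol has exactly one rule and takes all the premises of that rule as arguments. The main result of~\cite{HB} translates finitary cf-theories to tt-theories, and standard tt-theories to cf-theories. Standardness excludes much of everyday practice, such as unannotated $\lambda$-abstractions, silent cumulativity, and symbols with several rules. We remove this hypothesis, and also that of finitariness, as far as they can be removed. Other related work is discussed in Section~\ref{sec:related}.

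\subsection*{Contributions}

A \emph{presentation} of a tt-theory is a cf-theory over the same signature that is sound and complete for it (Definition~\ref{def:presentation}). Call a type \emph{pure} if no term and no equational argument occurs in it. We prove the following.
\begin{enumerate}
\item In the calculus of~\cite{HB}, a raw tt-theory has a presentation if, and only if, it satisfies strengthening for pure types (Theorem~\ref{thm:main}). This covers all finitary theories whose type rules are symbol rules, whatever their term and equality rules may be.
\item If conversions may also be applied to types, with no change to the structural rules, then every raw tt-theory has a presentation (Theorem~\ref{thm:universal}).
\item In both cases the presentation can be taken finitary. For a finitary theory it has one rule for each given rule, and one further rule \Pad. It is standard if the given theory is.
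\item For finite finitary theories, the existence of a presentation in the original calculus is semidecidable but not decidable (Corollary~\ref{cor:undecidable}).
\end{enumerate}

These results cannot be obtained by extending the proofs of~\cite{HB}. An instantiation $\sym f\mapsto\{x\}c$ turns $\sym f(\sym p)$ into $c$, and so forgets whatever was put for $\sym p$. Because of this, both translation theorems of~\cite{HB} fail as stated, already for standard theories (Examples~\ref{ex:unsound} and~\ref{ex:incomplete}). We therefore use only the meta-theorems of~\cite{HB} about theories \emph{with} contexts, and prove everything we need about cf-theories. Our numbering and comments refer to the arXiv version of~\cite{HB} of December 2021. We make no claim about later versions or about the implementation.

Section~\ref{sec:theories} recalls the two calculi. In Section~\ref{sec:tt} we bring tt-theories into a convenient form, and in Section~\ref{sec:cf} we develop the meta-theory of cf-theories. Section~\ref{sec:corr} establishes the correspondence, by means of a logical relation which produces translations that remain derivable under instantiation. The longer proofs are in Appendix~\ref{sec:proofs}.

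\section{Type theories with and without contexts}\label{sec:theories}

\subsection{Theories with contexts}

Expressions over a signature are built from free variables $\sym a$, bound variables $x$, symbol applications $\sym S(\vec e)$, and applications $\M(\vec t)$ of metavariables to terms. An argument of a symbol has the form $\{\vec x\}e$, where $e$ is a type, a term, or, in an equational position, the dummy~$\star$. A \defemph{boundary} $\BB=\{\vec x{:}\vec A\}\,\bd$ abstracts one of
\[
\Box\type,\qquad \Box:A,\qquad A\equiv B\by\Box,\qquad s\equiv t:A\by\Box .
\]
The first two give \defemph{object} boundaries. We write $\BB\plug e$ for the judgement obtained by filling $\Box$ with the \defemph{head}~$e$, and $\BB\plug{e\equiv f}$ for the equation between two heads of an object boundary. Non-abstracted judgements are denoted by~$\jd$.

A \defemph{context} $\Theta;\Gamma$ lists metavariables with their boundaries, which contain no free variables, and then free variables with their types. Let $\Xi=[\M_1{:}\BB_1,\ldots,\M_n{:}\BB_n]$, and write $\Xi_{(i)}$ for its first $i-1$ entries. An \defemph{instantiation} $I$ of $\Xi$ assigns to each $\M_i$ an argument $\{\vec x\}e_i$, and acts by $I_*(\M_i(\vec t))=e_i[I_*\vec t/\vec x]$. Its \defemph{premises} are the judgements $(I_*\BB_i)\plug{I(\M_i)}$, and it is \defemph{derivable} when they are. The \defemph{generic application} $\widehat\M$ is $\{\vec x\}\M(\vec x)$ for an object metavariable, and $\{\vec x\}\star$ otherwise.

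A \defemph{raw tt-theory} is a family of rules $\Xi\Longrightarrow\bd\plug e$ without free variables. We speak of type, term, object and equality rules according to~$\bd$. The theory generates the following closure rules, in any context $\Theta;\Gamma$.
\begin{description}
\item[Var] Infer $\sym a:\Gamma(\sym a)$.
\item[Abstr] From $A\type$, and $\JJ[\sym a/x]$ in the context extended by a fresh $\sym a{:}A$, infer $\{x{:}A\}\JJ$. The same rule applies to boundaries.
\item[Bdry] Infer $\bd$ from its \defemph{presuppositions}, which say that its types are types and its terms have the displayed type.
\item[Eq] Both equalities are reflexive, symmetric and transitive. Terms and term equations may be converted along type equations.
\item[Meta] If $\Theta(\M)=\{\vec x{:}\vec A\}\,\bd$, from all $t_j:A_j[\vec t/\vec x]$ and $\bd[\vec t/\vec x]$ infer $\bd[\vec t/\vec x]\plug{\M(\vec t)}$.
\item[Meta-Congr] For object $\bd$, from all $s_j:A_j[\vec s/\vec x]$, $t_j:A_j[\vec t/\vec x]$ and $s_j\equiv t_j:A_j[\vec s/\vec x]$, and from $B[\vec s/\vec x]\equiv B[\vec t/\vec x]$ if $\bd=(\Box:B)$, infer $\bd[\vec s/\vec x]\plug{\M(\vec s)\equiv\M(\vec t)}$.
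\item[Specific] For a rule $\Xi\Longrightarrow\bd\plug e$, from the premises of $I$ and from $I_*\bd$ infer $I_*(\bd\plug e)$.
\item[Congr] For an object rule, from the premises of $I$ and $J$, the equations $(I_*\BB_i)\plug{I(\M_i)\equiv J(\M_i)}$ for object $\BB_i$, and $I_*B\equiv J_*B$ if $\bd=(\Box:B)$, infer $(I_*\bd)\plug{I_*e\equiv J_*e}$.
\end{description}

A context is \defemph{well formed} when each of its boundaries and types is derivable over the preceding entries. A rule is \defemph{finitary over} a theory when that theory derives $\Xi;[\,]\vdash\bd$ and makes $\Xi$ well formed. A theory is \defemph{finitary} when, for some well-founded transitive order~$\prec$ on its rules, each rule $R$ is finitary over $T_{\prec R}$, the family of earlier rules. A \defemph{symbol rule} is an object rule with head $\sym S(\widehat\M_1,\ldots,\widehat\M_n)$. A finitary theory is \defemph{standard} when its object rules are symbol rules, exactly one for each symbol.

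\begin{theorem}[{\cite[Section~3.1]{HB}}]\label{thm:tt}
In a raw tt-theory:
\begin{enumerate}
\item[(a)] Derivability is preserved by renaming, by weakening, and by substitution of a term for a variable of its type.
\item[(b)] If $I$ is a derivable instantiation of $\Xi$ over $\Theta;\Gamma$ and $\Xi;[\,]\vdash\JJ$, then $\Theta;\Gamma\vdash I_*\JJ$. The same holds for boundaries.
\item[(c)] Let $\Xi$ and $\Theta;\Gamma$ be well formed, let $I$ and $J$ be derivable, and let $(I_*\BB_i)\plug{I(\M_i)\equiv J(\M_i)}$ be derivable for all object $\BB_i$. If $\Xi;[\,]\vdash\BB\plug e$ with $\BB$ an object boundary, then $\Theta;\Gamma\vdash(I_*\BB)\plug{I_*e\equiv J_*e}$.
\item[(d)] The judgement $\{\vec x{:}\vec A\}\,B\type$ and the premises on $s_j$ and $t_j$ in \textup{Meta-Congr} imply $B[\vec s/\vec x]\equiv B[\vec t/\vec x]$.
\item[(e)] In a well-formed context, the boundary of a derivable judgement is derivable.
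\end{enumerate}
\end{theorem}

\subsection{Context-free theories}

In the context-free syntax a free variable $\sym a^A$ is annotated with a type and a metavariable $\M^\BB$ with a boundary. Annotations have no exposed bound variables, and the annotation of a metavariable has no free variables. The dummy is replaced by \defemph{assumption sets}~$\alpha$, which are finite sets of free variables, bound variables and metavariables. Equations take the forms $A\equiv B\by\alpha$ and $s\equiv t:A\by\alpha$, and there are \defemph{conversion terms} $\kappa(t,\alpha)$. This is the \defemph{original syntax}. Our \defemph{extended syntax} has in addition the types $\kappa(A,\alpha)$. Unless we say otherwise, statements apply to both.

The \defemph{assumptions} $\asm(e)$ are the free variables, metavariables and exposed bound variables that occur in~$e$, annotations included. In an assumption set, substitution replaces $x$ by the elements of $\asm(s)$, and instantiation replaces $\M$ by those of $\asm(I(\M))$. By induction on~$e$,
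\begin{equation}\label{eq:asm}
\asm(e[s/x])=\asm(e)[s/x].
\end{equation}
Filling an equation boundary with $e$ puts $\asm(e)$ after $\mathsf{by}$. The generic application of an equality metavariable is $\{\vec x\}\asset{\M^\BB,\vec x}$. The \defemph{erasure} $\er e$ removes conversions and turns assumption sets into~$\star$. It is a tt-expression in which annotated variables and metavariables serve as atomic names, and we call $e$ a \defemph{decoration} of it. Erasure commutes with substitution and instantiation.

A \defemph{raw cf-theory} is a family of rules $\M_1^{\BB_1},\ldots,\M_n^{\BB_n}\Longrightarrow\jd$ without free variables, where $\BB_i$ mentions only earlier premises, and the metavariables of $\jd$ are exactly the premises. Its closure rules are those above, without contexts, and with the following changes. An assumption set in a conclusion is \defemph{suitable} when it makes the assumptions of the conclusion equal to those of the premises taken together.
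\begin{description}
\item[Var, Abstr, Meta] Var infers $\sym a^A:A$. The second premise of Abstr is $\JJ[\sym a^A/x]$, where $\sym a^A\notin\asm(\JJ)$. Meta reads the boundary off the annotation.
\item[Refl, Sym] Two derivable types, or two terms of the same type, with the same erasure are equal by~$\emptyset$. Symmetry keeps the assumption set.
\item[Trans] The two middle expressions need only have the same erasure, and the resulting assumption set is suitable.
\item[Conv] From $t:A$ and $A\equiv B\by\alpha$ infer $\kappa(t,\beta):B$, provided that $\asm(t,A,B,\alpha)=\asm(t,B,\beta)$. From $s\equiv t:A\by\delta$ and $A\equiv B\by\alpha$ infer $\kappa(s,\beta')\equiv\kappa(t,\beta):B\by\delta$, under this proviso for $t,\beta$ and for $s,\beta'$.
\item[Meta-Congr, Congr] The right-hand side of each equation between arguments may be replaced by any expression with the same erasure. For $\bd=(\Box:B)$ the premise equating two types is dropped. Instead there is a premise $v:B[\vec s/\vec x]$ with $\er v=\er{\M(\vec t)}$, respectively $v:I_*B$ with $\er v=\er{J_*e}$, and $v$ is the right-hand side of the conclusion. The resulting assumption set is suitable.
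\end{description}
Finitary and standard cf-theories are defined as before. Derivability is invariant under renaming of annotated variables, so the variable in Abstr may always be taken fresh. Abstracted judgements and boundaries are derived only by Abstr, which can therefore be inverted.

We call a closure rule \defemph{recording} when every assumption of its premises is an assumption of its conclusion, and a raw rule recording when all its instances under Specific are. By inspection, all closure rules other than Abstr and Specific are recording.

\begin{definition}
A \defemph{world} of a cf-theory is a finite set $\Delta$ of free variables and metavariables such that $\asm(\Delta)=\Delta$, with $\vdash A\type$ for all $\sym a^A\in\Delta$ and $\vdash\BB$ for all $\M^\BB\in\Delta$. A \defemph{context of $\Delta$} lists its elements, in an order compatible with dependence, and assigns to each its erased annotation.
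\end{definition}

A union of two worlds is a world, and so is $\asm(e)$ whenever it is included in a world.

\section{Meta-theorems about theories with contexts}\label{sec:tt}

Two raw tt-theories over the same signature are \defemph{equivalent} when they have the same well-formed contexts, and derive the same judgements and boundaries in them.

\begin{lemma}\label{lem:derivable-rules}
Suppose that, for every rule $\Xi\Longrightarrow\jd$ of $T_1$, the theory $T_2$ makes $\Xi$ well formed and derives $\Xi;[\,]\vdash\jd$. Then whatever $T_1$ derives in a context that is well formed in $T_2$ is derivable in $T_2$. In particular, contexts well formed in $T_1$ are well formed in $T_2$.
\end{lemma}

\begin{proof}
By induction on derivations, with Theorem~\ref{thm:tt}(b) for Specific and Theorem~\ref{thm:tt}(c) for Congr. The last claim follows by induction on the context.
\end{proof}

The next proposition is in the spirit of the well-founded replacement of~\cite{BHL}.

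\begin{proposition}\label{prop:replacement}
Every raw tt-theory is equivalent to a finitary one.
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:proofs-meta}.
\end{proof}

\begin{definition}
A type is \defemph{flexible} if it is a metavariable application, or a symbol applied only to (possibly abstracted) flexible types. It is \defemph{pure} if, in addition, its metavariables take no arguments. The \defemph{skeleton} $A^\circ$ of a flexible type is the pure type obtained by replacing each outermost $\M(\vec t)$ with a metavariable $\sym X_\M$ without arguments. For pure $A$, let $\Xi_A$ list its metavariables, each with boundary $\Box\type$.
\begin{enumerate}
\item A raw theory satisfies \defemph{pure strengthening} if $\Theta;\Gamma\vdash A\type$, with $A$ pure and $\Theta;\Gamma$ well formed, implies $\Xi_A;[\,]\vdash A\type$.
\item A finitary theory \defemph{derives its skeleta} if $\Xi_{A^\circ};[\,]\vdash A^\circ\type$ for each of its rules $\Xi\Longrightarrow A\type$ that has $A$ flexible and is not a symbol rule.
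\end{enumerate}
\end{definition}

\begin{example}
The skeleton of $\Pi(\sym A,\{x\}\sym B(x))$ is $\Pi(\sym X_{\sym A},\{x\}\sym X_{\sym B})$. A theory whose type rules are all symbol rules derives its skeleta vacuously. On the other hand, let a theory have just a type constant $\sym P$ and the rule $\sym p{:}(\Box:\sym P)\Longrightarrow\sym Q\type$. It violates pure strengthening, because $\sym Q$ is a type in the context $\sym a{:}\sym P$ but not in the empty one.
\end{example}

\begin{lemma}\label{lem:skeleta}
A finitary theory that satisfies pure strengthening derives its skeleta.
\end{lemma}

\begin{proof}
Let $\Xi\Longrightarrow A\type$ be a rule with $A$ flexible. We build a well-formed context $\Xi^*$ and a derivable instantiation $I$ of $\Xi$ over it, one premise at a time. At stage~$i$ the boundary $I_*\BB_i$ is derivable by Theorem~\ref{thm:tt}(b). If $\M_i$ is a type metavariable, we add $\sym X_{\M_i}{:}(\Box\type)$ and put $I(\M_i)=\{\vec x\}\sym X_{\M_i}$. Otherwise we add $\M_i{:}I_*\BB_i$ and put $I(\M_i)=\widehat\M_i$. In both cases the $i$-th premise of $I$ is derivable. The rule now yields $\Xi^*;[\,]\vdash I_*A\type$. Since $I_*A=A^\circ$, pure strengthening applies.
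\end{proof}

\begin{definition}
An object rule is \defemph{plain} if it is a symbol rule, has no premises, or has the form $\Xi_A\Longrightarrow A\type$ with $A$ pure. A finitary theory is \defemph{prepared} if every non-plain object rule has a term premise or an equational premise. When working in the original syntax we also require that the theory derive its skeleta, and that every rule concluding with a pure type be plain.
\end{definition}

Standard theories are prepared.

\begin{proposition}\label{prop:prepared}
Let $T$ be finitary, and in the case of the original syntax suppose that it derives its skeleta. Then $T$ is equivalent to a prepared theory, obtained by changing only the premises of its non-plain object rules.
\end{proposition}

\begin{proof}
In the original syntax, first replace each non-plain rule $\Xi\Longrightarrow A\type$ with pure $A$ by $\Xi_A\Longrightarrow A\type$. Next, in either syntax, consider a non-plain object rule with type premises only. Its first premise has the form $\M_1\type$, and we append the premise $\M_1\equiv\M_1$. (If $\M_1$ takes arguments, we state this equation under the same abstraction.)

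The closure rules generated by an old rule, including Congr, are admissible given the new one: we either forget premises or supply one by reflexivity. So each initial segment of the new theory derives at least what it did before, and the new theory is finitary for the same order. Conversely, each new rule is derivable in $T$ and has well-formed premises, so Lemma~\ref{lem:derivable-rules} applies. Conclusions have not changed, hence skeleta remain derivable.
\end{proof}

\section{Meta-theorems about context-free theories}\label{sec:cf}

\subsection{Meta-theorems about raw theories}

We need substitution only for terms that carry the assumptions of their own type.

\begin{lemma}[Substitution]\label{lem:subst}
In a raw cf-theory, suppose $\vdash u:A$ and $\asm(A)\subseteq\asm(u)$, and let $\JJ$ be a judgement or a boundary.
\begin{enumerate}
\item If $\vdash\{x{:}A\}\JJ$ then $\vdash\JJ[u/x]$.
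\item If $\vdash\JJ$ and $\sym a^A$ occurs in no annotation in $\JJ$, then $\vdash\JJ[u/\sym a^A]$. Here $\sym a^A$ is replaced by $u$, and in assumption sets by the elements of $\asm(u)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Presuppositivity]\label{lem:presup}
In a raw cf-theory, if $\vdash\BB\plug e$ and the assumptions of this judgement lie in a world, then $\vdash\BB$.
\end{lemma}

Both are proved in Appendix~\ref{sec:proofs-meta}, as are the three lemmas of the next subsection.

\subsection{Meta-theorems about theories with padding}

The side conditions of the calculus are equalities between sets of assumptions, so an equation cannot in general be given more assumptions than its derivation uses. The following rule \Pad\ allows this. We write the premises in traditional form, and name the equational ones.
\[
\frac{\begin{array}{c}
\sym X\type\qquad \sym Y\type\qquad \sym Z\type\qquad \sym E:(\sym Y\equiv\sym Z)\qquad \sym G:(\{x{:}\sym Y\}\,\sym X\equiv\sym X)\\[2pt]
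\{x{:}\sym Y\}\,\sym y(x):\sym Y\qquad \{x{:}\sym Y\}\,\sym z(x):\sym Y\qquad \sym F:(\{x{:}\sym Y\}\,\sym y(x)\equiv\sym z(x):\sym Y)
\end{array}}
{\sym X\equiv\sym X\by\asset{\sym X,\sym Y,\sym Z,\sym E,\sym G,\sym y,\sym z,\sym F}}
\]
It is a recording equality rule, finitary over the empty theory, and its erasure is an instance of reflexivity. For the rest of this section we work in a raw cf-theory that contains it.

\begin{lemma}[Padding]\label{lem:pad}
If $\Delta$ is a world, $\vdash X\type$ and $\asm(X)\subseteq\Delta$, then $\vdash X\equiv X\by\Delta$.
\end{lemma}

Padding lets us reason about erased judgements.

\begin{definition}
Let $\Delta$ be a world, $\jd$ an erased non-abstracted judgement, and $A$ an erased type.
\begin{enumerate}
\item We write $\Delta\Vdash\jd$ when some decoration of $\jd$ with assumptions in $\Delta$ is derivable.
\item A \defemph{value} of $A$ is a term $u$ such that $\asm(u)$ is a world and $\vdash u:C$ for a decoration $C$ of $A$ with $\asm(C)\subseteq\asm(u)$.
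\item A \defemph{$\Delta$-cast} of $A$ is a term $\kappa(u,\Delta)$ such that $\vdash u:C$ for some $C$ with $\asm(u,C)\subseteq\Delta$ and $\Delta\Vdash\er C\equiv A$.
\item For an abstracted equation, $\Delta\Vdash\{x{:}A\}\JJ$ means that $\Delta'\Vdash\JJ[\er u/x]$ for every world $\Delta'\supseteq\Delta$ and every value $u$ of $A$ with $\asm(u)\subseteq\Delta'$.
\end{enumerate}
\end{definition}

For instance, a variable $\sym a^C$ in a world is a value of $\er C$. If $u$ is a value of $A$ and $\asm(u)\subseteq\Delta$, then $\kappa(u,\Delta)$ is a $\Delta$-cast of $A$, and of every $B$ with $\Delta\Vdash A\equiv B$.

\begin{lemma}\label{lem:flex}
\leavevmode
\begin{enumerate}
\item Let $\bd$ be a derivable equation boundary with assumptions in $\Delta$. If $\Delta\Vdash\er{\bd}\plug\star$ then $\vdash\bd\plug\Delta$.
\item A $\Delta$-cast of $A$ is a value of $A$, and has every derivable decoration of $A$ as a type.
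\item The relation $\Vdash$ is monotone in $\Delta$. On non-abstracted judgements it is closed under presuppositions and under the rules \textup{Eq}.
\end{enumerate}
\end{lemma}

\begin{lemma}[Congruence]\label{lem:congr}
Let $\M_1^{\BB_1},\ldots,\M_n^{\BB_n}\Longrightarrow\bd\plug h$ be an object rule of the theory. Let $K$ and $L$ be derivable instantiations with assumptions in a world $\Delta$, such that $\vdash K_*\bd$ and $\vdash L_*\bd$. Suppose that
\[
\Delta\Vdash\er{K_*\BB_i}\plug{\er{K(\M_i)}\equiv\er{L(\M_i)}}
\]
for all object $\BB_i$, and that $\Delta\Vdash\er{K_*B}\equiv\er{L_*B}$ if $\bd=(\Box:B)$. Then $\Delta\Vdash\er{K_*\bd}\plug{\er{K_*h}\equiv\er{L_*h}}$.
\end{lemma}

\section{The correspondence}\label{sec:corr}

\subsection{Presentations}

Following~\cite{HB}, a context is \defemph{suitable} for a cf-judgement when it contains all its assumptions and assigns to each its erased annotation.

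\begin{definition}\label{def:presentation}
Let $T$ be a raw tt-theory and $U$ a raw cf-theory over the same signature, and let $\JJ$ range over judgements and boundaries.
\begin{enumerate}
\item $U$ is \defemph{sound} for $T$ if $\vdash_U\JJ$ implies $\Theta;\Gamma\vdash_T\er\JJ$ for every well-formed context $\Theta;\Gamma$ suitable for~$\JJ$.
\item $U$ is \defemph{complete} for $T$ if, whenever $\Theta;\Gamma$ is a context of a world $\Delta$ of $U$ and $\Theta;\Gamma\vdash_T\JJ$, some decoration of $\JJ$ with assumptions in $\Delta$ is derivable in~$U$.
\end{enumerate}
A \defemph{presentation} of $T$ is a sound and complete~$U$.
\end{definition}

By induction on contexts, soundness implies that the contexts of worlds are well formed, and completeness implies that every well-formed context is, up to renaming, a context of a world. In particular, equivalent theories have the same presentations.

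Soundness is the conclusion of \cite[Theorem~6.5]{HB}, which asserts it for every finitary cf-theory and its rule-wise erasure. Completeness corresponds to \cite[Theorem~6.10]{HB}, which asserts it for every standard tt-theory and some standard cf-theory obtained by decorating its rules. We read that theorem as it is used in \cite[Section~6.3]{HB}, so that the translated judgement mentions only variables of the given context. Both assertions need correction.

\begin{example}\label{ex:unsound}
Take type constants $\sym P,\sym Q$, constants $\sym c,\sym d:\sym Q$, and the rule
\[
\frac{\{x{:}\sym P\}\,\sym f(x):\sym Q\qquad \sym p:\sym P}{\sym f(\sym p)\equiv\sym d:\sym Q\by\emptyset}.
\]
This is a standard cf-theory, and the rule has the form prescribed by \cite[Definition~4.6]{HB}. The instantiation $\sym f\mapsto\{x\}\sym c$, $\sym p\mapsto\sym a^{\sym P}$ derives $\sym c\equiv\sym d:\sym Q\by\emptyset$, for which the empty context is suitable. In the erased theory the only type equations in the empty context are $\sym P\equiv\sym P$ and $\sym Q\equiv\sym Q$, so no term has type $\sym P$ there. Hence the rule never applies there, and $\sym c\equiv\sym d:\sym Q$ is not derivable. Soundness fails.
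\end{example}

\begin{example}\label{ex:incomplete}
Take the standard tt-theory with type constants $\sym P,\sym Q,\sym A,\sym B$, a constant $\sym t:\sym A$, and the rules
\[
\frac{\sym b:\sym B}{\sym F(\sym b)\type}\qquad
\frac{\sym q:\sym Q}{\sym A\equiv\sym B}\qquad
\frac{\{x{:}\sym P\}\,\sym f(x):\sym Q\qquad\sym p:\sym P}{\sym S(\{x\}\sym f(x),\sym p):\sym F(\sym t)}.
\]
It derives $\sym a{:}\sym P,\sym c{:}\sym Q\vdash\sym S(\{x\}\sym c,\sym a):\sym F(\sym t)$. We claim that no standard cf-theory obtained by decorating these rules derives a decoration of this judgement with assumptions in $\{\sym a,\sym c\}$.

In such a theory the second rule concludes with $\sym A\equiv\sym B\by\asset{\sym q}$, and all rules are recording. The only freedom is the choice of a decoration $t'$ of $\sym t$ in the third rule. Consider derivations with assumptions in $W$, where $(W,W_0)$ is either $(\{\sym f,\sym p\},\{\sym f,\sym p\})$ or $(\{\sym a,\sym c\},\{\sym c\})$. By induction, each of $\sym P$ and $\sym Q$ is equal only to itself, and only by~$\emptyset$, while $\sym A$ and $\sym B$ are equal only to themselves and each other. So conversions add no assumptions to terms of type $\sym P$ or $\sym Q$, and every term of type $\sym Q$ has assumptions exactly~$W_0$. An equation among $\sym A$ and $\sym B$ thus has assumptions $\emptyset$ or $W_0$, and has $W_0$ if its sides differ. Hence every decoration of $\sym t$ of type $\sym B$ has assumptions exactly~$W_0$.

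Since the third rule is finitary, the first choice of $W$ gives $\asm(t')=\{\sym f,\sym p\}$. A derivation of the judgement in question would use an instance $I$ of that rule with $\sym a\in\asm(I(\sym p))$. Its boundary premise requires $\vdash I_*t':\sym B$, where $\sym a\in\asm(I_*t')\subseteq\{\sym a,\sym c\}$. This contradicts the second choice of~$W$.
\end{example}

So the standard rule-by-rule translation needs at least one additional rule. We shall see that \Pad\ is enough.

\subsection{Translation from tt-theories to cf-theories}

Let $T$ be a prepared tt-theory. To apply a translated rule we must derive the instances of its decorated boundaries exactly as they stand. We therefore translate derivations to expressions that remain derivable under all sensible instantiations.

\subsubsection{Templates}

Let $N$ be the set of variables and metavariables of a context $\Theta;\Gamma$. A \defemph{template} over the context is an expression of the context-free syntax whose free variables and metavariables are unannotated names from~$N$. A \defemph{valuation} $\rho$ assigns to each name a term or an argument of the appropriate arity, without exposed bound variables. These may be cf-expressions, or templates over another context. The valuation acts on templates as an instantiation does, and in assumption sets it replaces a name $\nu$ by the elements of $\asm(\rho(\nu))$. We write $|\rho|$ for $\rho N$, the set of all assumptions of~$\rho$, and $\bar\rho$ for the erased valuation.

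Structural inductions using~\eqref{eq:asm} show that $\er{\rho e}=\bar\rho\er e$, that $\asm(\rho e)\subseteq\rho(\asm(e))$, and that
\begin{align}
(\rho e)[u/x]&=(\rho,\sym a{\mapsto}u)(e[\sym a/x])&&\text{for fresh $\sym a$},\label{eq:open}\\
\rho(e[s/x])&=(\rho e)[\rho s/x]&&\text{if $\asm(\rho s)=\rho(\asm(s))$}.\label{eq:commute}
\end{align}
A template is \defemph{guarded} if each assumption set in it is empty or includes~$N$, and each occurrence of a free variable lies in an assumption set or in a conversion $\kappa(-,\alpha)$ with $\alpha\supseteq N$.

To an object rule $R=(\Xi\Longrightarrow\bd\plug e)$ of $T$ we associate a template $h_R$ over $\Xi$ with erasure~$e$.
\begin{enumerate}
\item For a symbol rule, $h_R$ is the symbol applied to the context-free generic applications.
\item For another plain rule, $h_R$ is $e$ with the dummies replaced by~$\emptyset$.
\item For a non-plain rule, we wrap every term $t$ occurring in $e$, including $e$ itself, as $\kappa(t,\alpha)$, and replace every dummy by~$\alpha$. Here $\alpha$ consists of all the premises and all the bound variables in scope. In the extended syntax we wrap $e$ also when it is a type.
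\end{enumerate}

\begin{lemma}\label{lem:compose}
Let $\tilde I$ assign guarded templates over $\Theta;\Gamma$ to the premises of~$R$. Suppose they have the form $\{\vec x\}\kappa(t,N\cup\vec x)$ for term premises, and $\{\vec x\}(N\cup\vec x)$ for equational premises. Then $\tilde Ih_R$ is guarded, and $\rho(\tilde Ih_R)=(\rho\tilde I)h_R$ for every valuation~$\rho$.
\end{lemma}

This lemma and the next three are proved in Appendix~\ref{sec:proofs-corr}.

\subsubsection{Witnesses}

The following notions are relative to a raw cf-theory containing \Pad.

\begin{definition}
Let $\BB=\{\vec x{:}\vec A\}\,\bd$ be an erased boundary. A \defemph{$\Delta$-spine} for $\BB$ is a list $\vec u$ in which each $u_j$ is a $\Delta$-cast of $A_j[\er{\vec u}/\vec x]$. Put $\bd_{\vec u}=\bd[\er{\vec u}/\vec x]$. An argument $\{\vec x\}e$, whose assumptions form a world, \defemph{realises} $\BB$ if the following hold for every world $\Delta$ containing these assumptions, and all $\Delta$-spines $\vec u$ and $\vec v$.
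\begin{enumerate}
\item[(R1)] If $\bd_{\vec u}$ is $\Box\type$, then $\vdash e[\vec u/\vec x]\type$. If it is $\Box:B$, then $e[\vec u/\vec x]$ is a value of~$B$. If it is an equation boundary, then $\Delta\Vdash\bd_{\vec u}\plug\star$.
\item[(R2)] If $\bd$ is an object boundary and $\Delta\Vdash\er{u_j}\equiv\er{v_j}:A_j[\er{\vec u}/\vec x]$ for all $j$, then $\Delta\Vdash\bd_{\vec u}\plug{\er{e[\vec u/\vec x]}\equiv\er{e[\vec v/\vec x]}}$.
\end{enumerate}
An \defemph{environment} for $\Theta;\Gamma$ is a valuation $\rho$ by cf-expressions such that each $\rho(\M)$ realises $\bar\rho(\Theta(\M))$ and each $\rho(\sym a)$ is a value of $\bar\rho(\Gamma(\sym a))$. Environments $\rho$ and $\sigma$ are \defemph{$\Delta$-related} if they agree on metavariables, $\Delta$ is a world including $|\rho|\cup|\sigma|$, and $\Delta\Vdash\bar\rho(\sym a)\equiv\bar\sigma(\sym a):\bar\rho(\Gamma(\sym a))$ for all~$\sym a$.
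\end{definition}

\begin{definition}
A \defemph{witness} of a tt-judgement over $\Theta;\Gamma$ is a guarded template that erases to its head and satisfies the following, for all environments $\rho$, and all $\Delta$-related $\rho$ and~$\sigma$.
\begin{enumerate}
\item A witness $\tilde A$ of $A\type$ satisfies $\vdash\rho\tilde A\type$ and $\Delta\Vdash\bar\rho A\equiv\bar\sigma A$.
\item A witness $\tilde t$ of $t:A$ has the form $\kappa(-,N)$, the term $\rho\tilde t$ is a $|\rho|$-cast of $\bar\rho A$, and $\Delta\Vdash\bar\rho t\equiv\bar\sigma t:\bar\rho A$.
\item The set $N$ is a witness of an equation $\jd$ if $|\rho|\Vdash\bar\rho\jd$.
\item $\{x\}\tilde e$ is a witness of $\{x{:}A\}\JJ$ if $A\type$ has a witness and, for some fresh $\sym a$, the template $\tilde e[\sym a/x]$ is a witness of $\JJ[\sym a/x]$ over $\Theta;\Gamma,\sym a{:}A$.
\end{enumerate}
A witness of a boundary is obtained by replacing the types and terms in it by witnesses of the corresponding premises of Bdry and Abstr. In (1) and (2) we call the conditions on $\rho$ alone \emph{unary}, and the others \emph{binary}.
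\end{definition}

\begin{lemma}\label{lem:witness}
Let $\rho$ be an environment, $\tilde e$ a witness of $\BB\plug e$, and $\tilde\BB$ a witness of a boundary.
\begin{enumerate}
\item The boundary $\rho\tilde\BB$ is derivable.
\item If $\BB'$ is a derivable decoration of $\bar\rho\BB$ with assumptions in $|\rho|$, then $\vdash\BB'\plug{\rho\tilde e}$.
\item The argument $\rho\tilde e$ realises $\bar\rho\BB$.
\item If $\BB$ is an equation boundary, then $|\rho|\Vdash\bar\rho(\BB\plug e)$. If it is an object boundary and $\rho,\sigma$ are $\Delta$-related, then $\Delta\Vdash(\bar\rho\BB)\plug{\bar\rho e\equiv\bar\sigma e}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $\tilde\BB$ be a witness of a boundary $\BB$ over $\Theta;[\,]$, and $\rho$ an environment. Let $\BB'$ be a derivable decoration of $\bar\rho\BB$ without free variables, such that $\asm(\BB')$ is a world including $\asm(\rho\tilde\BB)$. Then the generic application of $\M^{\BB'}$ realises $\bar\rho\BB$.
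\end{lemma}

\subsubsection{Translation of rules}

For a downward closed $T_0\subseteq T$ whose rules $R$ have been translated to rules $R'$, let $T_0'$ consist of these and \Pad. A \defemph{translation} of $R=(\M_1{:}\BB_1,\ldots,\M_n{:}\BB_n\Longrightarrow\bd\plug e)$, with premises $\Xi$, is obtained as follows. Take templates $\tilde\BB_i$ over $\Xi_{(i)}$ and $\tilde\bd$ over $\Xi$ which are witnesses of $\BB_i$ and $\bd$ in every cf-theory containing $(T_{\prec R})'$. Fill $\tilde\bd$ with $h_R$ if $R$ is an object rule, and with the set of all premises otherwise. Finally annotate the metavariables, writing $\BB_i'$, $\bd'$ and $h_R'$ for the annotated templates, where $\M_i$ receives the annotation~$\BB_i'$.

The result $R'$ is a raw cf-rule which erases to~$R$. Indeed, its conclusion mentions every premise: this is clear for plain rules and equality rules, and for the others $h_R$ contains an assumption set because $T$ is prepared. For any instantiation $K$ we have
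\begin{equation}\label{eq:annotate}
K_*\BB_i'=K\tilde\BB_i,\qquad K_*\bd'=K\tilde\bd,\qquad K_*h_R'=Kh_R .
\end{equation}

\begin{lemma}[Fundamental lemma]\label{lem:fundamental}
Suppose the rules of a downward closed $T_0\subseteq T$ have been translated. For every judgement or boundary derivable in $T_0$ there is a template which witnesses it in every cf-theory containing $T_0'$.
\end{lemma}

\begin{proposition}\label{prop:translation}
All rules of $T$ can be translated. The resulting cf-theory $T'$ is finitary, and it is standard if $T$ is.
\end{proposition}

\begin{proof}
We proceed by well-founded recursion. The boundaries of $R$ are derivable in $T_{\prec R}$, so Lemma~\ref{lem:fundamental} provides the required witnesses.

To see that $R'$ is finitary, work in $(T_{\prec R})'$, and let $\gamma$ send each $\M_i$ to the generic application of $\M_i^{\BB_i'}$. An assumption set in a guarded template contains either all the metavariables of its context or none. Hence $\BB_i'=\gamma\tilde\BB_i$ and $\bd'=\gamma\tilde\bd$. Suppose $\gamma$ restricts to an environment for $\Xi_{(i)}$. Then $\vdash\BB_i'$ by Lemma~\ref{lem:witness}(1), and $\gamma(\M_i)$ realises $\bar\gamma\BB_i$ by Lemma~\ref{lem:generic}. By induction $\gamma$ is an environment for $\Xi$, so $\vdash\bd'$ as well. Thus $T'$ is finitary, with \Pad\ placed first. Symbol rules translate to symbol rules, and \Pad\ is an equality rule, so standardness is preserved.
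\end{proof}

\subsection{Translation from cf-theories to tt-theories}

The second part of the next theorem is a corrected form of \cite[Theorem~6.5]{HB}.

\begin{theorem}[Soundness]\label{thm:sound}
\leavevmode
\begin{enumerate}
\item If $T$ is prepared, then $T'$ is sound for $T$.
\item If all rules of a finitary cf-theory are recording, then its rule-wise erasure is finitary, and the cf-theory is sound for it.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proofs-corr}.
\end{proof}

\subsection{Existence of presentations}

\begin{theorem}\label{thm:prepared}
If $T$ is prepared, then $T'$ is a presentation of $T$.
\end{theorem}

\begin{proof}
It remains to prove completeness. For a context of a world $\Delta$ of $T'$, let $\gamma$ send each variable to itself and each metavariable to its generic application. Then $|\gamma|=\Delta$, and $\bar\gamma$ acts as the identity.

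We show that $\gamma$ is an environment, by induction on the size of~$\Delta$. Variables are values. For $\M^\BB\in\Delta$, let $\Theta_0$ be a context of the smaller world $\asm(\BB)$. By soundness $\Theta_0;[\,]\vdash\er\BB$, so this boundary has a witness. The restriction of $\gamma$ to $\Theta_0$ is an environment by the induction hypothesis, and its assumptions are $\asm(\BB)$. Lemma~\ref{lem:generic} now shows that $\gamma(\M^\BB)$ realises $\er\BB$.

Next, a derivable boundary $\BB$ in a context of $\Delta$ has a witness $\tilde\BB$, and $\gamma\tilde\BB$ is a derivable decoration of it by Lemma~\ref{lem:witness}(1). If $\BB\plug e$ is derivable, then so is $\BB$ by Theorem~\ref{thm:tt}(e), because the context is well formed. For a witness $\tilde e$ of the judgement, Lemma~\ref{lem:witness}(2) gives $\vdash(\gamma\tilde\BB)\plug{\gamma\tilde e}$. All assumptions of these decorations lie in~$\Delta$.
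\end{proof}

\begin{theorem}[Characterisation]\label{thm:main}
For a raw tt-theory $T$ the following are equivalent:
\begin{enumerate}
\item $T$ has a presentation in the original syntax,
\item $T$ has a finitary presentation in the original syntax,
\item $T$ satisfies pure strengthening.
\end{enumerate}
If $T$ is finitary, they hold if, and only if, $T$ derives its skeleta. There is then a finitary presentation that consists of \Pad\ and one rule for each rule of~$T$, and it is standard if $T$ is.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\Theta;\Gamma\vdash A\type$ with $A$ pure and the context well formed. After renaming, it is a context of a world, so some decoration of $A\type$ is derivable. In the original syntax the only decoration of a pure type is the type itself, and its metavariables are annotated with $\Box\type$. The context $\Xi_A;[\,]$ is well formed and suitable for it, so soundness gives $\Xi_A;[\,]\vdash A\type$. Thus (3) holds.

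Let $T$ be finitary. Then (3) implies that $T$ derives its skeleta, by Lemma~\ref{lem:skeleta}. This in turn yields a presentation of the stated form, by Propositions~\ref{prop:prepared} and~\ref{prop:translation} and Theorem~\ref{thm:prepared}. Finally, conditions (1)--(3) are invariant under equivalence, so Proposition~\ref{prop:replacement} shows that (3) implies (2) for every raw theory.
\end{proof}

\begin{theorem}[Presentation of all raw theories]\label{thm:universal}
In the extended syntax, every raw tt-theory $T$ has a finitary presentation. If $T$ is finitary, there is one that consists of \Pad\ and one rule for each rule of~$T$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:replacement}, \ref{prop:prepared} and~\ref{prop:translation} with Theorem~\ref{thm:prepared}.
\end{proof}

The criterion in Theorem~\ref{thm:main} cannot be replaced by a decidable one.

\begin{corollary}\label{cor:undecidable}
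Given a finite finitary tt-theory, it is semidecidable but not decidable whether it has a presentation in the original syntax.
\end{corollary}

\begin{proof}
There are finitely many skeleta to derive, which gives semidecidability. Take a finitely presented monoid with undecidable word problem~\cite{Post}. Form the standard theory with a type $\sym P$, a constant $\sym c:\sym P$, a unary operation on $\sym P$ for each generator, and an equality rule for each relation. Given words $v$ and $w$, add a rule with the premise $v(\sym c)\equiv w(\sym c):\sym P$ and the conclusion $\sym Q\type$. Its skeleton is derivable exactly when the premise is derivable in the empty context. That happens exactly when $v=w$ in the monoid, as one sees by evaluating closed terms there.
\end{proof}

\section{Related and future work}\label{sec:related}

\subsubsection*{Context-free type theories}
Geuvers, Krebbers, McKinna and Wiedijk~\cite{GKMW} introduced hereditary annotations and proved a correspondence for pure type systems. Those satisfy strengthening, so no assumption sets are needed. The calculus with assumption sets and conversion terms is due to Haselwarter and Bauer~\cite{HB}, building on the first version of Andromeda~\cite{Andromeda}. So is the plan of translating rules along a well-founded order while inserting conversions. To this we add the treatment of non-standard and raw theories, the criterion of pure strengthening, the rule \Pad, and conversions on types. Our witnesses are an instance of the familiar method of Kripke logical relations~\cite{Plotkin}.

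\subsubsection*{Elaboration and well-founded replacement}
Petkovi\'c Komel~\cite{PK} shows that every finitary theory has a standard elaboration. Presenting the elaboration is another way to remove contexts from a non-standard theory, but it changes the signature and adds the omitted arguments to expressions. Our presentations keep the signature, and erase to the judgements of the given theory. Bauer, Haselwarter and Lumsdaine~\cite{BHL} remove circularities from acceptable theories by taking derivable judgements as new rules, and Proposition~\ref{prop:replacement} uses the same idea.

\subsubsection*{Size of presentations}
For a raw theory that is not finitary, our presentation is in general infinite even if the theory is finite. We do not know when a finite raw presentation exists in that case. Our translation also records the entire scope at every conversion, and an implementation would want smaller sets. Example~\ref{ex:unsound} shows that some care is needed in choosing them.

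\appendix

\section{Proofs of statements}\label{sec:proofs}

\subsection{Proofs of meta-theorems}\label{sec:proofs-meta}

\begin{proof}[Proof of Proposition~\ref{prop:replacement}]
Given $T$, let $T_0$ be empty. Let $T_{n+1}$ extend $T_n$ by all rules $\Xi\Longrightarrow\jd$ that are finitary over $T_n$ and satisfy $\Xi;[\,]\vdash_T\jd$. The union $T_\omega$ is finitary, with rules ordered by the stage at which they first appear. By induction on $n$, Lemma~\ref{lem:derivable-rules} applies to $T_n$ and $T$, and hence it applies to $T_\omega$ and~$T$.

For the converse, let $\Theta;\Gamma$ be well formed in $T_\omega$. We first claim:
\begin{equation}\label{eq:star}
\text{if $\Theta;\Gamma\vdash_{T_\omega}\bd$ and $\Theta;\Gamma\vdash_T\bd\plug e$, then $\Theta;\Gamma\vdash_{T_\omega}\bd\plug e$.}
\end{equation}
Replace the variables of $\Gamma$, one after another, by fresh term metavariables without arguments, appended to~$\Theta$. By weakening and substitution, this turns the judgement into a rule that is derivable in $T$ and finitary over $T_\omega$. Derivations are finite, so the rule belongs to $T_\omega$. Instantiating it with the generic applications for $\Theta$ and the variables of $\Gamma$ proves the claim.

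We now show by induction on derivations that whatever $T$ derives in such a context is derivable in $T_\omega$. Only Specific and Congr need attention. For Specific, apply \eqref{eq:star} and the induction hypothesis for the boundary premise. For Congr, by \eqref{eq:star} it suffices to derive the presuppositions of the conclusion in $T_\omega$. For a type rule these are $I_*e\type$ and $J_*e\type$, which follow from \eqref{eq:star}. For a term rule, the induction hypothesis gives $I_*B\equiv J_*B$, so both sides are types by Theorem~\ref{thm:tt}(e). Then \eqref{eq:star} gives $I_*e:I_*B$ and $J_*e:J_*B$, and we convert the latter. By induction on contexts, those well formed in $T$ are well formed in~$T_\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
Write $a$ for $\sym a^A$, and take a derivation in which the variables abstracted by Abstr differ from $a$ and lie outside $\asm(u)$. Define an operation $\tau$ on the expressions in it. It replaces $a$ by $u$, and in assumption sets by the elements of $\asm(u)$. It also replaces each $\sym b^B$ with $a\in\asm(B)$ by a variable annotated with $\tau B$, using distinct fresh names.

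We have $\asm(\tau e)=\tau(\asm(e))$ by induction on~$e$. The only case of interest is $e=a$, where it says that $\asm(u)=\asm(u)\cup\asm(A)$, which we assumed. Consequently $\tau$ commutes with substitution, with filling, and with instantiation of rules, and it preserves all equalities between sets of assumptions. It also preserves equality of erasures, and the freshness conditions of Abstr. Thus it takes each step of the derivation to an instance of the same closure rule, except that $a:A$ becomes the derivable judgement $u:A$. This proves (2). For (1), invert Abstr to obtain $\vdash\JJ[a/x]$ with $a\notin\asm(\JJ)$, and note that $\tau(\JJ[a/x])=\JJ[u/x]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:presup}]
We proceed by induction on the derivation. We invoke the induction hypothesis only for premises of recording rules, and for the second premise of Abstr, where we add the abstracted variable to the world.

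For Var the claim holds by the definition of a world. For Meta and Specific the boundary is a premise. For Refl the presuppositions are the premises, together with the induction hypothesis. For Abstr, Sym, Trans and conversion of terms, it follows directly from the induction hypotheses. For conversion of an equation, the induction hypotheses give $s:A$, $t:A$ and $B\type$, and the provisos allow us to convert $s$ and~$t$.

For Meta-Congr and Congr with a type boundary, both sides are derived by Meta or Specific from the given premises. With a term boundary, the right-hand side is typed by a premise. The induction hypothesis for that premise gives the boundary needed to derive the left-hand side by Meta or Specific.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Let $\JJ$ be a derivable judgement with assumptions in a world. If it is an equation by $\alpha$, suppose that $\asm(\alpha)=\alpha$. We claim that $\vdash X\equiv X\by\asm(X,\JJ)$, and proceed by induction on the number of abstractions in~$\JJ$.

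We instantiate \Pad\ with $\sym X\mapsto X$ and $\sym Y\mapsto Y$, for a derivable type $Y$ named below. Unless specified otherwise, we send $\sym Z$ to $Y$, $\sym E$ to $\emptyset$, $\sym y$ and $\sym z$ to $\{x\}x$, and $\sym F$ and $\sym G$ to $\{x\}\emptyset$. The premises then hold by Var, Refl and Abstr. The presuppositions of $\JJ$ are available by Lemma~\ref{lem:presup}.
\begin{enumerate}
\item If $\JJ$ is $Y\type$, nothing more is needed.
\item If $\JJ$ is $Y\equiv Z\by\alpha$, send $\sym Z$ to $Z$ and $\sym E$ to $\alpha$.
\item If $\JJ$ is $s\equiv t:Y\by\alpha$, send $\sym y,\sym z,\sym F$ to the vacuous abstractions $\{x\}s,\{x\}t,\{x\}\alpha$. If $\JJ$ is $s:Y$, do the same for $s\equiv s:Y\by\emptyset$.
\item If $\JJ$ is $\{x{:}Y\}\JJ_0$, send $\sym G$ to $\{x\}\asm(X,\JJ_0)$. Its premise follows by Abstr from \eqref{eq:asm} and the induction hypothesis for $\JJ_0[\sym a^Y/x]$, with $\sym a^Y$ fresh.
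\end{enumerate}
In each case the conclusion of \Pad\ is the claimed equation.

Apply the claim to $\sym a^A:A$ for each $\sym a^A\in\Delta$, and to $\BB\plug{\widehat{\M^\BB}}$ for each $\M^\BB\in\Delta$. The latter is derived by inverting $\vdash\BB$, applying Meta to the abstracted variables, and abstracting again. We obtain $X\equiv X\by\asm(X,\nu)$ for every $\nu\in\Delta$. Starting from $X\equiv X\by\emptyset$, we join these equations by Trans.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flex}]
Closure under presuppositions is Lemma~\ref{lem:presup}, and monotonicity is clear.

(1) Let $\bd$ equate the types $A'$ and $B'$, and let $A\equiv B\by\alpha$ be a derivable decoration of the same equation within~$\Delta$. Chain $A'\equiv A'\by\Delta$ from Lemma~\ref{lem:pad}, the given equation, and $B'\equiv B'\by\emptyset$. At both uses of Trans the set $\Delta$ is suitable.

Now let $\bd$ equate $s'$ and $t'$ at $A'$, and let $s\equiv t:A\by\alpha$ be the given decoration. By the case of types, $A\equiv A'\by\Delta$, so Conv yields $\kappa(s,\Delta)\equiv\kappa(t,\Delta):A'\by\alpha$. Chain this with reflexivity of $s'$ on the left and of $t'$ on the right. Again $\Delta$ is suitable.

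(2) Let the cast be $\kappa(u,\Delta)$ with $\vdash u:C$. By presuppositivity, $A$ has a derivable decoration $D$ within $\Delta$, and $C\equiv D\by\Delta$ by (1). If $A'$ is any derivable decoration of $A$, then Trans with $A'\equiv A'\by\emptyset$ gives $C\equiv A'\by\Delta$. Both sides of the proviso of Conv equal $\Delta\cup\asm(A')$, so $\vdash\kappa(u,\Delta):A'$. The choice $A'=D$ shows that the cast is a value.

(3) Reflexivity, symmetry, and transitivity for types follow from the corresponding cf-rules. Conversion of terms follows from (2). To convert a term equation, use (1) to obtain the type equation by $\Delta$ between the decorations at hand, and apply Conv with $\beta=\beta'=\Delta$. For transitivity of term equations, first convert one equation in this way to the decorated type of the other.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:congr}]
We first prove a claim. Let $\BB\plug f$ be a derivable object judgement with assumptions in $\Delta$, and suppose $\Delta\Vdash\er\BB\plug{\er f\equiv g}$. Then $\vdash\BB\plug{f\equiv g'\by\alpha}$ for some decoration $g'$ of $g$ and some $\alpha$, with all assumptions in~$\Delta$. We use induction on the number of abstractions.

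If there are none, presuppositivity gives a derivable decoration $g'$ of $g$ within~$\Delta$. If it is a term, we replace it by its $\Delta$-cast, which has the type in~$\BB$. Then Lemma~\ref{lem:flex}(1) applies.

Let $\BB=\{x{:}A\}\BB_0$ and $f=\{x\}f_0$. Invert Abstr with a fresh variable $c=\sym c^A$, which is a value in the world $\Delta\cup\{c\}$. The induction hypothesis yields
\[
\vdash(\BB_0[c/x])\plug{f_0[c/x]\equiv g_1\by\alpha_1}
\]
with assumptions in this world, so $c$ occurs in no annotation. Apply Lemma~\ref{lem:subst}(2) with $u=c$. This leaves $\BB_0[c/x]$ and $f_0[c/x]$ unchanged. It turns $g_1$ and $\alpha_1$ into $g_2[c/x]$ and $\alpha_2[c/x]$, where $g_2$ and $\alpha_2$ arise by replacing $c$ with~$x$. Now Abstr proves the claim.

The claim supplies the equations between arguments required by Congr. For a term rule we also take $v=\kappa(L_*h,\Delta)$. It is a cast of $\er{K_*B}$, because $\vdash L_*h:L_*B$ by Specific, and so it has type $K_*B$. The set of all assumptions of the premises is suitable and lies in~$\Delta$, so Congr gives the result.
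\end{proof}

\subsection{Proofs of statements about the translations}\label{sec:proofs-corr}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
For a symbol rule, $\tilde Ih_R$ is the symbol applied to the $\tilde I(\M_i)$, and $(\rho\tilde I)h_R$ is the symbol applied to the $\rho\tilde I(\M_i)$. At equational positions this uses the assumed form of $\tilde I(\M_i)$. For other plain rules, $h_R$ has no non-empty assumption sets and no metavariables with arguments. In these cases both claims are immediate.

Let $R$ be non-plain. It has a term premise or an equational premise, so $|\tilde I|=N$ and $|\rho\tilde I|=|\rho|$. Consider an assumption set of $h_R$ in the scope of the bound variables~$\vec z$. It is sent by $\tilde I$ to $N\cup\vec z$. Both $\rho$ after $\tilde I$, and $\rho\tilde I$, send it to $|\rho|\cup\vec z$. We now prove the equation by induction on subexpressions of $h_R$, where only metavariable applications $\M(\vec t)$ remain to be considered. Each $s=\tilde It_j$ has the form $\kappa(-,N\cup\vec z)$. Hence $\asm(\rho s)=|\rho|\cup\vec z=\rho(\asm(s))$, and \eqref{eq:commute} applies.

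An assumption set of $\tilde Ih_R$ comes from $h_R$, and then includes $N$, or comes from some $\tilde I(\M)$, and then is still empty or still includes~$N$. An occurrence of a free variable outside the conversions and assumption sets coming from $h_R$ belongs to a copy of some $\tilde I(\M)$. It lies in an assumption set or a conversion as required, because $\tilde I(\M)$ is guarded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Statements (1), (2) and (4) are proved by induction on the number of abstractions.

(1) Without abstractions, the presuppositions hold by the unary conditions and Lemma~\ref{lem:flex}(2). For $\{x{:}\tilde A\}\tilde\BB_0$ we have $\vdash\rho\tilde A\type$. Extend $\rho$ by $\sym a\mapsto\sym c^{\rho\tilde A}$ with $\sym c$ fresh, and use the induction hypothesis, \eqref{eq:open} and Abstr.

(2) Without abstractions, use the unary condition for types, Lemma~\ref{lem:flex}(2) for terms, and Lemma~\ref{lem:flex}(1) for equations. For $\BB'=\{x{:}A'\}\BB_0'$, invert its derivation with a fresh $\sym c^{A'}$. Extend $\rho$ by $\sym a\mapsto\sym c^{A'}$, and conclude as in (1).

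(3) Let $\tilde e=\{\vec x\}\tilde e_0$, and let $\vec u,\vec v$ be $\Delta$-spines, where $\Delta\supseteq\asm(\rho\tilde e)$. Casts are values, so $\rho_u=(\rho,\vec{\sym a}{\mapsto}\vec u)$ and $\rho_v=(\rho,\vec{\sym a}{\mapsto}\vec v)$ are environments. By \eqref{eq:open}, $(\rho\tilde e_0)[\vec u/\vec x]=\rho_u(\tilde e_0[\vec{\sym a}/\vec x])$. For terms and equations the form of the witness gives $|\rho|\subseteq\Delta$, and hence $|\rho_u|\subseteq\Delta$. Thus (R1) follows from the definition of a witness in all cases.

For (R2), if $|\rho|\subseteq\Delta$ then $\rho_u$ and $\rho_v$ are $\Delta$-related, and the binary condition applies. Otherwise $\tilde e_0$ is a type. By guardedness, each occurrence of an $x_j$ in $\tilde e_0$ lies in an assumption set, or under a conversion, that includes~$N$. An induction on $\tilde e_0$ then shows that if $x_j$ occurs in $\rho\tilde e_0$, then $|\rho|\subseteq\asm(\rho\tilde e_0)$. (An argument of a metavariable either disappears under $\rho$ or contributes all its assumptions.) Since $|\rho|\not\subseteq\Delta$, no $x_j$ occurs in $\rho\tilde e_0$, and (R2) is reflexivity.

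(4) Without abstractions this is the definition. Let the outer abstraction be $\{x{:}A\}$, let $\Delta'$ be a larger world, and let $u$ be a value of $\bar\rho A$ within~$\Delta'$. For an equation, apply the induction hypothesis to $(\rho,\sym a{\mapsto}u)$ and use monotonicity. For an object judgement, the witness of $A\type$ gives $\Delta'\Vdash\bar\rho A\equiv\bar\sigma A$, so $\kappa(u,\Delta')$ is a value of $\bar\sigma A$. The environments $(\rho,\sym a{\mapsto}u)$ and $(\sigma,\sym a{\mapsto}\kappa(u,\Delta'))$ are $\Delta'$-related, and the induction hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Write $\BB'=\{\vec x{:}\vec A\}\,\bd$ and $\M$ for $\M^{\BB'}$. Let $\Delta$ be a world containing~$\M$, and $\vec u$ a $\Delta$-spine. We substitute the $u_j$ into $\vdash\BB'$ one at a time. At step~$j$, inversion shows that $A_j[\vec u/\vec x]$ is a derivable type, so it is a type of $u_j$ by Lemma~\ref{lem:flex}(2). Its assumptions lie in $\Delta=\asm(u_j)$, so Lemma~\ref{lem:subst}(1) applies. In the end $\vdash\bd[\vec u/\vec x]$, and Meta gives (R1).

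If $\M$ has no arguments, (R2) is reflexivity. Otherwise we apply Meta-Congr to $\vec u$ and $\vec v$, which we have just seen to be well typed. The term $\kappa(v_j,\Delta)$ is a cast of $\er{A_j[\vec u/\vec x]}$ provided that
\[
\Delta\Vdash\er{A_j[\vec u/\vec x]}\equiv\er{A_j[\vec v/\vec x]},
\]
and we need the same relation with $B$ in place of $A_j$ if $\bd=(\Box:B)$. To obtain these, note that $\tilde\BB$ contains a witness of each of its types, abstracted over the preceding variables. The image of this witness under $\rho$ is a realiser by Lemma~\ref{lem:witness}(3), and has assumptions in $\asm(\BB')\subseteq\Delta$. Its property (R2) is the required relation.

Lemma~\ref{lem:flex}(1) now gives $\vdash u_j\equiv\kappa(v_j,\Delta):A_j[\vec u/\vec x]\by\Delta$. If $\bd=(\Box:B)$, the cast $\kappa(\M(\vec v),\Delta)$ has type $B[\vec u/\vec x]$ and serves as the remaining premise. The assumptions of the premises are exactly $\Delta$, so $\Delta$ is suitable, and Meta-Congr gives (R2).
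\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fundamental}]
We proceed by induction on the derivation. The templates we construct depend only on the derivation, so we may fix a cf-theory containing $T_0'$. Let $\rho$ be an environment, and for the binary conditions let $\rho$ and $\sigma$ be $\Delta$-related. Equations are always witnessed by~$N$.

\case{Cases Abstr and Bdry} These hold by the definition of a witness.

\case{Case Var} The witness is $\kappa(\sym a,N)$. It is sent to a $|\rho|$-cast because $\rho(\sym a)$ is a value, and the binary condition is part of being $\Delta$-related.

\case{Cases Eq} For the rules that conclude with an equation, use Lemma~\ref{lem:flex}(3). For conversion of $t:A$ along $A\equiv B$, keep the witness of~$t$. Since $|\rho|\Vdash\bar\rho A\equiv\bar\rho B$, a $|\rho|$-cast of $\bar\rho A$ is one of $\bar\rho B$, and the binary condition follows by conversion.

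\case{Case Meta} Let $\tilde t_j$ be the witnesses of the arguments. Then the $\rho\tilde t_j$ form a $|\rho|$-spine for $\bar\rho(\Theta(\M))$. For a type we take the witness $\M(\tilde t_1,\ldots,\tilde t_m)$, and for a term we wrap this in $\kappa(-,N)$. Both are guarded. The unary condition, and the case of an equality metavariable, follow from (R1) for $\rho(\M)$. For the binary condition, apply (R2) for $\rho(\M)=\sigma(\M)$ to the $\Delta$-spines formed by the $\kappa(\rho\tilde t_j,\Delta)$ and the $\kappa(\sigma\tilde t_j,\Delta)$. Its hypotheses are the binary conditions for the~$\tilde t_j$.

\case{Case Meta-Congr} Apply (R2) for $\rho(\M)$ to the $|\rho|$-spines given by the witnesses of $\vec s$ and $\vec t$. Its hypotheses come from the witnesses of the equational premises.

\case{Case Specific} Let $R=(\Xi\Longrightarrow\bd\plug e)$ be instantiated by~$I$. Let $\tilde I(\M_i)$ be the witness of the $i$-th premise, and put $K=\rho\tilde I$, so that $|K|\subseteq|\rho|$. By Lemma~\ref{lem:witness}(3), $K(\M_i)$ realises $\bar\rho(I_*\BB_i)=\bar K\BB_i$. Thus $K$ is an environment for $\Xi$, and restricts to one for each $\Xi_{(i)}$.

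The templates $\tilde\BB_i$ and $\tilde\bd$ used to translate $R$ are witnesses in our cf-theory, because $T_{\prec R}\subseteq T_0$. By Lemma~\ref{lem:witness}(1) and \eqref{eq:annotate}, the boundaries $K_*\BB_i'$ and $K_*\bd'$ are derivable. By Lemma~\ref{lem:witness}(2), applied to $\rho$ and $\tilde I(\M_i)$, so are the premises $(K_*\BB_i')\plug{K(\M_i)}$. Hence $R'$ applies, and derives a decoration of $\bar\rho(I_*(\bd\plug e))$ with assumptions in~$|\rho|$. This settles the case of an equality rule.

For a type rule we take the witness $\tilde Ih_R$, and for a term rule $\kappa(\tilde Ih_R,N)$. By Lemma~\ref{lem:compose} it is guarded, and $\rho(\tilde Ih_R)=K_*h_R'$ is exactly the head just derived. This proves the unary condition. For the binary one, the same argument applies to $L=\sigma\tilde I$, and we use Lemma~\ref{lem:congr}. The equations between arguments hold by Lemma~\ref{lem:witness}(4). The equation between types, if needed, is the binary condition for the witness of $I_*B\type$, which is part of the witness of the boundary premise.

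\case{Case Congr} Let $\tilde I$ and $\tilde J$ collect the witnesses of the premises of $I$ and~$J$. As in the previous case, $K=\rho\tilde I$ and $L=\rho\tilde J$ are derivable instantiations of $R'$, with $\vdash K_*\bd'$ and $\vdash L_*\bd'$. Apply Lemma~\ref{lem:congr} in the world~$|\rho|$. Its remaining hypotheses follow from Lemma~\ref{lem:witness}(4) for the equational premises of Congr.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
(1) We proceed by induction on the height of the derivation, for all well-formed suitable contexts at once.

\case{Case Abstr} Rename the abstracted variable $\sym a^A$ so that it is not in the context. The first induction hypothesis shows that the extension by $\sym a^A{:}\er A$ is well formed. It is suitable for the second premise, so we conclude by Abstr.

\case{Recording closure rules} The context is suitable for the premises, so their erasures are derivable. For Var and Meta, suitability says that the context assigns the expected type or boundary. For \Pad\ we conclude by reflexivity. In all other cases we apply the tt-rule of the same name. The only premises that may be missing are the type equations in Meta-Congr and Congr. The former follows from Theorem~\ref{thm:tt}(d), as the context is well formed. The latter follows from Theorem~\ref{thm:tt}(c), as the rule is finitary.

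\case{Non-recording instances of Specific} The premises of an instance $K$ of $R'$ have their assumptions in~$|K|$. So the instance is recording if $|K|$ is among the assumptions of its conclusion. This is so for equality rules and plain rules. It is also so for non-plain term rules, and for non-plain type rules in the extended syntax, because of the conversion at the root of~$h_R$.

There remains a non-plain rule $\Xi\Longrightarrow A\type$ in the original syntax. If $A$ is not flexible, then $h_R$ has an assumption set that lies under no metavariable, and it contributes $|K|$ to the conclusion. So let $A$ be flexible, and write $K(\M)=\{\vec x\}C_\M$ for each outermost metavariable $\M$ of~$A$. If some $x_j$ occurs in some $C_\M$, then the assumptions of the corresponding argument, which include $|K|$, are again among those of the conclusion.

Otherwise the conclusion is $A^\circ$ with each $\sym X_\M$ replaced by~$C_\M$. The derivation of the premise for $\M$ ends with abstractions of variables that do not occur in $C_\M$, so it contains a derivation of $C_\M\type$. The context is suitable for this judgement, and the induction hypothesis shows that $\er{C_\M}$ is a type. Since $T$ derives its skeleta, Theorem~\ref{thm:tt}(b) applied to $\Xi_{A^\circ};[\,]\vdash A^\circ\type$ gives the erased conclusion.

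\smallskip
(2) The first two cases above show that a cf-theory with recording rules is sound for its erasure, provided that the erasure is finitary. We verify the proviso by well-founded induction on the rules. If the rules before $R$ erase to a finitary theory, then they are sound for it. Apply this to the derivations of the boundaries of $R$, in order, each in the context of the erased preceding premises. It shows that the erasure of $R$ is finitary over that theory.
\end{proof}

\end{document}
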